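\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\osp}{\mathfrak{osp}(1,2)}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\half}{\tfrac12}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Faithful embeddings of the Bannai--Ito algebras of all ranks\\ in tensor powers of $\mathcal U(\mathfrak{osp}(1,2))$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

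\begin{abstract}
The Bannai--Ito algebra of arbitrary rank $m$ is embedded in a tensor product of $m$ central quotients of $\cU(\osp)$. The map is explicit, it is injective for all values of the parameters, and $m$ is the least possible number of factors. It is obtained by reducing the Racah problem for $m+2$ representations. The centralizer of $\osp$ in the tensor powers of its enveloping algebra is also given a complete presentation and a basis. Multivariate little $-1$ Jacobi polynomials arise in the holomorphic realization.
\end{abstract}

\section{Introduction}

This paper shows that the Bannai--Ito algebra of rank $m$ can be faithfully realized with $m$ copies of $\osp$, whatever the values of its parameters. It also supplies a complete set of defining relations for this algebra and explains how the realization comes from the Racah problem.

The Bannai--Ito algebra of rank one was introduced in \cite{TVZ} to describe the bispectrality of the Bannai--Ito polynomials. It is related to $\osp$ in two ways. First, its relations are obeyed by the intermediate Casimir operators of a three-fold tensor product \cite{GVZ}. Second, Baseilhac, Genest, Vinet and Zhedanov \cite{BGVZ} found three elements of a single copy of $\cU(\osp)$ that obey them. The kernel of the resulting homomorphism is not examined in \cite{BGVZ}, and the question of relating the two constructions is raised there.

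The first construction extends to $n$-fold products and gives the Bannai--Ito algebra of rank $n-2$ \cite{DGV,DGVV}. This algebra is commonly viewed as the centralizer of the diagonal $\osp$ \cite{CVZ}, and a family of anticommutation relations is known for its generators. Generators of the analogous centralizer in the product of a rational Cherednik algebra and a Clifford algebra were found by Oste \cite{Oste}. A complete presentation is available for the centralizer of $\mathfrak{sl}(2)$ \cite{CGPV}, but we know of none for $\osp$.

The second construction has counterparts for the Askey--Wilson and Racah algebras of rank one, and these are known to be injective when the parameters are indeterminates \cite{Ter,BCH}. For the Racah algebra, it has been derived from the three-fold product \cite{GVZeq}, and realizations in higher rank are given in \cite{DIV,DVV,CPV}. For the Bannai--Ito algebra, a reduction in rank one that leads to a different model is carried out in \cite{CDIV}, where the higher rank case is proposed as a problem.

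Here the homomorphism of \cite{BGVZ} will be extended to all ranks and proved to be injective, with no condition on the parameters (Theorem~\ref{thm:main}). It will be seen that the number of tensor factors cannot be lowered (Corollary~\ref{cor:gk}). The known anticommutation relations turn out not to define the centralizer, even after the Casimir relations are added. One further family of quadratic relations is needed, and it suffices (Theorem~\ref{thm:cent}).

Some of the tools are borrowed. The embedding is a quantum Hamiltonian reduction that uses a Whittaker vector in the sense of Kostant \cite{Kos}. The count of invariants exploits the parallel between $\osp$ and $\mathfrak{so}(3)$ \cite{RS}. The resolution of crossings resembles the skein relations for set partitions of \cite{Rho,KR}.

The paper is arranged in the following way. The algebra is defined and the embedding is stated in Section~2. The algebra is identified with the centralizer in Section~3. The embedding is constructed and its kernel is computed in Section~4. The holomorphic realization is the subject of Section~5, and Section~6 offers closing comments.

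\section{Embedding the Bannai--Ito algebra of rank $m$}

In this section, we fix the notation, define the algebra by generators and relations, and state the main result.

\subsection{Tensor products of $\osp$}

As in \cite{BGVZ}, the grade involution is included in $\cU=\cU(\osp)$. This algebra is thus generated by $A_0,A_\pm,P$ with
\[
[A_0,A_\pm]=\pm A_\pm,\quad \{A_+,A_-\}=2A_0,\quad [A_0,P]=\{A_\pm,P\}=0,\quad P^2=1 .
\]
The Casimir element is $Q=SP$, where $S=A_0-\half-A_+A_-=\half([A_-,A_+]-1)$. It is central.

Let $\Bbbk$ be any commutative $\C$-algebra. For $\mu\in\Bbbk$, put $\cU_\mu=(\Bbbk\otimes\cU)/(Q-\mu)$. This is the rational Cherednik algebra of rank one: it is generated by $A_\pm$ and $P$, with
\[
[A_-,A_+]=1+2\mu P,\qquad \{A_\pm,P\}=0,\qquad P^2=1,
\]
and it has the $\Bbbk$-basis $A_+^aA_-^bP^\epsilon$, where $a,b\ge0$ and $\epsilon=0,1$ \cite{EG}.

Fix $n\ge3$ and $\mu_1,\dots,\mu_n,\nu\in\Bbbk$. Write $[r]=\{1,\dots,r\}$ and $\cA_r=\cU_{\mu_1}\otimes_\Bbbk\cdots\otimes_\Bbbk\cU_{\mu_r}$. The generators of the $i$th factor are denoted by $A_0^{(i)},A_\pm^{(i)},P_i$. In $\cA_n$, let $a^i_\pm=A_\pm^{(i)}P_{i+1}\cdots P_n$. For $j\ne i$, these elements anticommute with $a^j_\pm$ and commute with $P_j$. Hence, for each $I\subseteq[n]$, the elements
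\begin{equation}\label{eq:AI}
A^I_\pm=\sum_{i\in I}a^i_\pm,\qquad A_0^I=\sum_{i\in I}A_0^{(i)},\qquad P^I=\prod_{i\in I}P_i
\end{equation}
satisfy the relations of $\cU$. We write $S^I$ and $Q^I=S^IP^I$ for the corresponding images of $S$ and $Q$. The superscript is omitted when $I=[n]$. The centralizer of $A_0,A_\pm,P$ in $\cA_n$ is denoted by $\cZ$.

\subsection{The Bannai--Ito algebra}

Let $\cB_n$ be the $\Bbbk$-algebra with generators $\Gamma_I$, $I\subseteq[n]$, subject to $\Gamma_\emptyset=-\half$, $\Gamma_{\{i\}}=\mu_i$ and
\begin{gather}
\{\Gamma_I,\Gamma_J\}=\Gamma_{I\sd J}+2\,\Gamma_{I\cap J}\Gamma_{I\cup J}+2\,\Gamma_{I\setminus J}\Gamma_{J\setminus I},\label{R1}\\
\sum_{I\subseteq T}(-1)^{|I|}\,\Gamma_I\Gamma_{I\sd D}=0\qquad\text{if $|T|\ge3$ and either $T\subseteq D$ or $T\cap D=\emptyset$}.\label{R2}
\end{gather}
Here $\sd$ is the symmetric difference. The relations \eqref{R1} are those of \cite{DGV,DGVV}. They imply that $\Gamma_I$ and $\Gamma_J$ commute when $I$ and $J$ are nested or disjoint. In particular $\Gamma_{[n]}$ is central, and we set
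\[
\cB_n(\nu)=\cB_n/(\Gamma_{[n]}-\nu).
\]

The relations \eqref{R2} have a simple meaning. A function on the subsets of a finite set has a unique expansion $f(I)=\sum_{T\subseteq I}c_T$. Call it \emph{quadratic} if $c_T=0$ for $|T|\ge3$, that is, if it is a polynomial of degree at most two in the indicator function of $I$. By M\"obius inversion, \eqref{R2} says that $I\mapsto\Gamma_I\Gamma_{I\sd D}$ is quadratic on the subsets of $D$ and on the subsets of $[n]\setminus D$.

\subsection{The embedding}

Put $m=n-2$, $M=[m]$, $p=m+1$ and $q=m+2$. For $I\subseteq M$, let $B^I_\pm$ and $B_0^I$ be the elements \eqref{eq:AI} formed in $\cA_m$ instead of $\cA_n$. Thus $A_\pm^I=B_\pm^IP_pP_q$ and $A^I_0=B_0^I$, while $P^I$, $S^I$ and $Q^I$ are the same in both algebras. Let
\[
\kappa=B_0^M+\mu_p+\nu+\half-\mu_qP^M .
\]

\begin{Theorem}\label{thm:main}
For all $n\ge3$, all $\Bbbk$ and all $\mu_1,\dots,\mu_n,\nu\in\Bbbk$, there is an injective homomorphism $\Phi:\cB_n(\nu)\to\cA_m$ such that, for $I\subseteq M$ and $K=M\setminus I$,
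\begin{equation}\label{eq:Phi}
\begin{aligned}
\Phi(\Gamma_I)&=Q^I,\\
\Phi(\Gamma_{I\cup\{p\}})&=\big(B_0^I+\mu_p+(B_+^K-1)B_-^I\big)P^I,\\
\Phi(\Gamma_{I\cup\{q\}})&=\mu_qP^I+\big(B_+^I(B_-^I+\kappa)-B_-^I-B_0^I\big)P^K,\\
\Phi(\Gamma_{I\cup\{p,q\}})&=\big(B_0^K+\nu-B_+^K(B_-^I+\kappa)\big)P^K .
\end{aligned}
\end{equation}
\end{Theorem}

Taking $\Bbbk=\C$ covers all numerical values of the parameters. If instead the parameters are indeterminates, Theorem~\ref{thm:main} and Theorem~\ref{thm:cent} below embed the centralizer of $\osp$ in $\cU^{\otimes n}$ into $\cU^{\otimes(n-2)}[\mu_p,\mu_q,\nu]$.

\begin{Remark}
Let $n=3$. Then \eqref{R2} reduces to the Casimir relation
\[
\Gamma_{12}^2+\Gamma_{13}^2+\Gamma_{23}^2=\mu_1^2+\mu_2^2+\mu_3^2+\Gamma_{123}^2-\tfrac14 ,
\]
and \eqref{eq:Phi} becomes
\begin{align*}
\Phi(\Gamma_{13})&=A_+A_0-\mu_qA_+P+(\mu_p+\nu+\half)A_+-A_-+(\mu_q-Q)P-\half,\\
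\Phi(\Gamma_{23})&=-A_+A_0P-(\mu_p+\nu+\half)A_+P+A_0P+\mu_qA_++\nu P,\\
\Phi(\Gamma_{12})&=(A_0-A_-+\mu_p)P .
\end{align*}
These are the operators $K_1,K_2,K_3$ of \cite{BGVZ}, whose parameters $(\mu_2,\mu_3,\mu_4)$ are our $(\mu_p,\nu,\mu_q)$. The choice $\Bbbk=\C[\mu_1]$ gives $\cA_1=\cU$. So the anticommutation and Casimir relations found in \cite{BGVZ} generate all the relations between $K_1,K_2,K_3$ and the central element $Q$.
\end{Remark}

\begin{Remark}
For $n\ge4$, the relations \eqref{R2} do not follow from \eqref{R1} and the Casimir relations. Take $\mu_i=-\half$ and the scalars $\Gamma_I=-\half(-1)^{|I|(|I|-1)/2}$. If $a,b,c$ are the sizes of $I\setminus J$, $J\setminus I$, $I\cap J$, then \eqref{R1} reads $(1-(-1)^{ab})(1-(-1)^{(a+b)c})=0$, which is true. The Casimir relation of any three disjoint sets holds because $\Gamma_I^2=\frac14$ for all $I$. However, the sum \eqref{R2} equals $2$ for $T=\{1,2,3\}$ and $D=\{4\}$.
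\end{Remark}

\section{The Bannai--Ito algebra as a centralizer}

In this section, we identify $\cB_n$ with $\cZ$ and exhibit a basis.

Place $1,\dots,n$ in order on a circle. Two sets $I,J$, each with at least two elements, are \emph{noncrossing} if $I$ lies in a closed arc between two cyclically consecutive elements of $J$. This relation is symmetric. A \emph{noncrossing family} is a multiset of subsets of $[n]$, each with at least two elements, whose members are pairwise noncrossing. Only two-element sets can be repeated in such a family.

\begin{Theorem}\label{thm:cent}
The map $\Gamma_I\mapsto Q^I$ is an isomorphism from $\cB_n$ onto $\cZ$. The products $\Gamma_{I_1}\cdots\Gamma_{I_r}$, one for each noncrossing family and with the factors in any chosen order, form a $\Bbbk$-basis of $\cB_n$.
\end{Theorem}

The proof occupies the next three subsections.

\subsection{The relations}

The element $Q^I$ commutes with $P$, with $A^I_\pm$ and with $a^j_\pm$ for $j\notin I$, so it lies in $\cZ$. It is shown in \cite{DGVV} that the $Q^I$ satisfy \eqref{R1}. To check \eqref{R2}, we use the following identities in $\cU$:
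\begin{gather*}
A_+S=A_+(A_0-\half)-A_+^2A_-,\qquad A_-S=A_-^2A_+-A_-(A_0+\half),\\
S^2=(A_0-\half)^2-A_+A_--A_+^2A_-^2 .
\end{gather*}
The elements $A_0^I$, $A_\pm^I$ and $(A_\pm^I)^2$ are additive in $I$. Hence $S^I$, $A_\pm^IS^I$ and $(S^I)^2$ are quadratic in $I$. Now suppose that $I\cap D=\emptyset$ (upper sign) or $I\subseteq D$ (lower sign). Then
\[
Q^IQ^{I\sd D}=S^{I\sd D}S^IP^D,\qquad S^{I\sd D}=S^I+S^D+\half\pm\big(A_-^DA_+^I-A_+^DA_-^I\big).
\]
So $Q^IQ^{I\sd D}$ is quadratic in $I$ in either case. The homomorphism $\cB_n\to\cZ$ is therefore well defined.

\subsection{Resolution of crossings}

We show that the noncrossing products span $\cB_n$. By \eqref{R1},
\[
g_D(I):=[\Gamma_I,\Gamma_{I\sd D}]=[\Gamma_I,\{\Gamma_I,\Gamma_D\}]=[\Gamma_I^2,\Gamma_D].
\]
This is quadratic in $I$, by \eqref{R2} for the empty set. It vanishes when $I\subseteq D$ or $I\cap D=\emptyset$. Consequently
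\begin{equation}\label{eq:g}
g_D(I)=\sum_{c\in I\setminus D}\ \sum_{d\in I\cap D}g_D(\{c,d\}).
\end{equation}

Filter $\cB_n$ by giving $\Gamma_I$ the degree $|I|$ for $|I|\ge2$. For any $I$, let $\gamma_I$ be the class of $\Gamma_I$ in degree $|I|$ of $\gr\cB_n$; thus $\gamma_{\{i\}}=0$ and $\gamma_\emptyset=-\half$. Put $C=I\cap J$ and $D=I\sd J$. The commutator $[\Gamma_I,\Gamma_J]=g_D(I)$ has degree at most $|D|+2$ by \eqref{eq:g}, whereas $|I|+|J|=|D|+2|C|$. The relations \eqref{R1}--\eqref{R2} then give the following.
\begin{enumerate}
\item[(a)] If $C=\emptyset$, then $\gamma_I$ and $\gamma_J$ commute, and $L\mapsto\gamma_L\gamma_{D\setminus L}$ is quadratic on the subsets of $D$.
\item[(b)] If $|C|=1$, then $\gamma_I$ and $\gamma_J$ anticommute. So $2\gamma_{C\cup L}\gamma_{C\cup(D\setminus L)}$ is the class of $g_D(C\cup L)$, and it is additive in $L\subseteq D$ by \eqref{eq:g}.
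\item[(c)] If $|C|\ge2$, then $\gamma_I$ and $\gamma_J$ commute, and $\gamma_I\gamma_J=\gamma_C\gamma_{C\cup D}$.
\item[(d)] If $|C|\ge3$, then $\gamma_C\gamma_{C\cup D}=0$, by \eqref{R2} with $T=C$.
\end{enumerate}
In particular, the factors of a product of $\gamma$'s can be reordered up to sign.

Suppose that $I$ and $J$ cross. By (c) and (d) we may assume that $|C|\le2$. A \emph{run} is a maximal block of cyclically consecutive elements of $I\cup J$ that lies in $I\setminus J$ or in $J\setminus I$. Number the runs $R_1,R_2,\dots$ around the circle, starting from a point of $C$ if there is one. We rewrite $\gamma_I\gamma_J$ as follows.

If $C=\emptyset$, restrict the function in (a) to unions of runs. Being quadratic, it is linearly determined by its values at $\emptyset$ and at the sets $R_s\cup R_{s+1}\cup\dots\cup R_t$. If $|C|=1$, the additive function in (b) is likewise determined by its values at the sets $R_1\cup\dots\cup R_t$. If $|C|=2$, then (c) gives $\gamma_I\gamma_J=\gamma_{I'}\gamma_{J'}$, where $I'$ and $J'$ are the parts of $I\cup J$ on the two closed arcs with endpoints $C$.

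In every case, $\gamma_I\gamma_J$ is a linear combination of the single factor $\gamma_{I\cup J}$ and of noncrossing products $\gamma_{I'}\gamma_{J'}$ with three properties: $I'\cap J'=C$, $I'\cup J'=I\cup J$, and no run of $(I,J)$ meets both $I'$ and $J'$.

It remains to see that the rewriting stops. Let $\ell(I)$ be the number of cyclic intervals of $[n]$ that meet $I$. Then $\ell(I)+\ell(J)$ is $\ell(I\cup J)$ plus the number of intervals that meet both $I$ and $J$. An interval that meets only one of $I,J$ meets $I\cup J$ within a single run, so it meets only one of $I',J'$. Hence
\[
\ell(I')+\ell(J')\le\ell(I)+\ell(J).
\]
The inequality is strict if two adjacent runs, not separated by a point of $C$, both go to $I'$ or both go to $J'$: consider the shortest interval that joins them. This always happens when $|C|\le1$, since $(I,J)$ then has at least three runs and $(I',J')$ has two. When $|C|=2$ it happens unless $\{I,J\}=\{C,C\cup D\}$, and in that case $|I'|^2+|J'|^2<|I|^2+|J|^2$.

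Each step therefore lowers the triple $\big(r,\sum_s\ell(I_s),\sum_s|I_s|^2\big)$ of a product $\gamma_{I_1}\cdots\gamma_{I_r}$ in the lexicographic order. The noncrossing products thus span $\gr\cB_n$, and so they span $\cB_n$.

\subsection{Independence and surjectivity}

Put $X_i=a_+^iP_i$ and $Y_i=a^i_-P_i$. The monomials
\begin{equation}\label{eq:mono}
\prod_{i=1}^n X_i^{\alpha_i}Y_i^{\beta_i}P_i^{\epsilon_i},\qquad \alpha_i,\beta_i\ge0,\quad\epsilon_i\in\{0,1\},
\end{equation}
form a basis of $\cA_n$. One has $[X_i,Y_i]=1+2\mu_iP_i$ and $P_i^2=1$, and all other pairs of these generators commute or anticommute. In this subsection, $\cA_n$ is filtered by giving $X_i,Y_i,P_i$ the degree one. Then $\gr\cA_n=\Bbbk\otimes G$, where the complex algebra $G$ has the basis \eqref{eq:mono}. In $G$, the product of two monomials is zero if they share a factor $P_i$, and is a monomial up to sign otherwise.

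For $|I|\ge2$, expanding the definition gives
\[
Q^I=\sum_{\substack{i,j\in I\\ i<j}}(Y_iX_j-X_iY_j)P^{I\setminus\{i,j\}}+\frac{|I|-1}2P^I+\sum_{i\in I}\mu_iP^{I\setminus\{i\}} .
\]
The first two terms make up the symbol $\hat Q^I\in G$, of degree $|I|$. Assign the heights $-i$, $i$, $0$ to $X_i$, $Y_i$, $P_i$. Then $\hat Q^I$ has a unique monomial of greatest height, namely
\[
X_{\min I}\,Y_{\max I}\,P^{I^\circ},\qquad I^\circ=I\setminus\{\min I,\max I\}.
\]
We call it the leading monomial. If the sets $I_s^\circ$ are disjoint, the leading monomial of $\hat Q^{I_1}\cdots\hat Q^{I_r}$ is the product of those of the factors. Elements with distinct leading monomials are linearly independent.

\medskip
\noindent\emph{Independence.} Call $[j,j']$ a gap of $J$ if $j<j'$ are consecutive elements of $J$. If $I$ and $J$ are noncrossing, then $\max I\le\min J$, or $\max J\le\min I$, or one of the two sets lies in a gap of the other. In particular $I^\circ\cap J^\circ=\emptyset$. We claim that a noncrossing family is determined by its leading monomial \eqref{eq:mono}.

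Let $r$ be the least index with $\beta_r>0$, and let $l$ be the greatest index below $r$ with $\alpha_l>0$. Take a member with minimum $l$ and a member with maximum $r$. Either they coincide or one lies in a gap of the other. So some member has minimum $l$ and maximum $r$. Let $I$ be such a member of greatest size.

Suppose that $l<i<r$ and $i\in J^\circ$ for another member $J$. Then $\min J\le l$ and $\max J\ge r$, and $I$ is not in a gap of $J$. So $J$ lies in a gap of $I$. This forces $I=\{l,r\}$, $\min J=l$ and $\max J=r$, contrary to the choice of $I$. Hence $I=\{l,r\}\cup\{i: l<i<r,\ \epsilon_i=1\}$. Removing $I$ and using induction proves the claim.

The noncrossing products are thus independent in $\cA_n$. Since they span $\cB_n$, they form a basis of $\cB_n$, and the map $\cB_n\to\cZ$ is injective.

\medskip
\noindent\emph{Surjectivity.} Consider the twisted derivations $\partial_\pm(u)=A_\pm u-PuPA_\pm$. They annihilate $\cZ$ and satisfy $\partial_\pm^2=\operatorname{ad}A_\pm^2$. One finds
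\[
\partial_+X_i=\partial_-Y_i=0,\quad \partial_-X_i=-\partial_+Y_i=P_i+2\mu_i,\quad \partial_+P_i=2X_i,\quad\partial_-P_i=2Y_i .
\]
So they act on $G$. For $\mathbf j=(j_1,\dots,j_n)$, they preserve the span $G(\mathbf j)$ of the monomials with $\alpha_i+\beta_i+\epsilon_i=j_i$. This is a finite-dimensional module for the Lie algebra $\mathfrak{sl}(2)$ spanned by $A_0$ and $A_\pm^2$. Let $G(\mathbf j)_w$ be its subspace of weight $w=\sum_i(\alpha_i-\beta_i)$.

The map $\partial_+^2:G(\mathbf j)_{-1}\to G(\mathbf j)_1$ is bijective, so $\partial_+:G(\mathbf j)_0\to G(\mathbf j)_1$ is onto. Its kernel $H(\mathbf j)$ has dimension $\dim G(\mathbf j)_0-\dim G(\mathbf j)_1$. The character of $G(\mathbf j)$ is $\chi_{j_1}\cdots\chi_{j_n}$, where $\chi_j=t^{-j}+t^{-j+1}+\dots+t^j$. Thus $\dim H(\mathbf j)$ is the coefficient of $\chi_0$ in this product. The Clebsch--Gordan rule can be written as
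\[
\chi_s\chi_j=\sum_{\substack{\alpha+\beta+\epsilon=j\\ \beta+\epsilon\le s}}\chi_{s+\alpha-\beta},\qquad \alpha,\beta\ge0,\quad\epsilon\in\{0,1\}.
\]
So $\dim H(\mathbf j)$ is the number of monomials of $G(\mathbf j)$ for which the partial sums $s_i=\sum_{l\le i}(\alpha_l-\beta_l)$ satisfy $s_n=0$ and $\beta_i+\epsilon_i\le s_{i-1}$ for all $i$.

Each such monomial leads a product of elements $\hat Q^I$. To build the sets, go through $i=1,\dots,n$, with $s_{i-1}$ sets open before step $i$. Add $i$ to $\beta_i+\epsilon_i$ of them, close $\beta_i$ of those, and open $\alpha_i$ new sets $\{i\}$. The products so obtained lie in $H(\mathbf j)$ and are independent, so they span $H(\mathbf j)$. The symbol of any $z\in\cZ$ lies in $\Bbbk\otimes\bigoplus_{\mathbf j}H(\mathbf j)$. By induction on the degree, $z$ is a polynomial in the $Q^I$. This proves Theorem~\ref{thm:cent}. \qed

\section{Reduction of the Racah problem}

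In this section, we prove Theorem~\ref{thm:main}. We identify $\cB_n$ with $\cZ$, construct a homomorphism $\Phi:\cZ\to\cA_m$ by eliminating the factors $p$ and $q$, and show that its kernel is $(Q-\nu)\cZ$.

\subsection{Two filtrations}

We now use two other filtrations of $\cA_n$. The \emph{order} counts the factors $A_-^{(i)}$, and the \emph{total degree} counts the factors $A_+^{(i)}$ and $A_-^{(i)}$. Both have the graded algebra
\[
\bar\cA=\Bbbk[x_1,\dots,x_n,y_1,\dots,y_n]\rtimes\mathbb Z_2^n .
\]
Here $x_i,y_i$ are the symbols of $A_+^{(i)},A_-^{(i)}$, and $P_i$ changes the signs of $x_i$ and $y_i$. On an eigenspace of $\operatorname{ad}A_0$ with eigenvalue $w$, the total degree equals $w$ plus twice the order. So an eigenvector has the same symbol for both filtrations. Symbols are denoted by a bar. The elements
\[
\rho=\bar A_+^2=\sum_ix_i^2,\qquad \sigma=\bar A_-^2=\sum_iy_i^2,\qquad E=\half\{\bar A_+,\bar A_-\}=\sum_ix_iy_i
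\]
are central in $\bar\cA$, and
\begin{equation}\label{eq:delta}
\bar Q=P(E-\bar A_+\bar A_-),\qquad \bar Q^2=\delta:=E^2-\rho\sigma=-\sum_{i<j}(x_iy_j-x_jy_i)^2 .
\end{equation}
In particular, $\bar Q$ and $Q-\nu$ are not zero divisors.

\subsection{Construction of the homomorphism}

Let $\cN$ be the left $\cA_n$-module generated by a vector $\xi$ subject to
\begin{equation}\label{eq:xi}
A_-^{(p)}\xi=0,\qquad P_p\xi=\xi,\qquad A_+^{(q)}\xi=P_q\xi .
\end{equation}
Thus $\xi$ is a lowest weight vector for the factor $p$ and a Whittaker vector for the factor $q$. The algebra $\cA_m$ acts on $\cN$ on the right, with $\xi t=t\xi$ for $t\in\cA_m$.

The last relation in \eqref{eq:xi} is equivalent to $A_+^{(q)}P_q\xi=-\xi$. So the vectors $(A_+^{(p)})^j(A_-^{(q)})^bP_q^\epsilon\xi$ form a basis of $\cN$ over $\cA_m$. For the order filtration, $\bar\cN=\gr\cN$ is the $\bar\cA$-module generated by $\bar\xi$ subject to $y_p\bar\xi=0$, $P_p\bar\xi=\bar\xi$ and $x_q\bar\xi=P_q\bar\xi$. Define
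\[
\cN'=A_+\cN+(A_0+\nu-\half)\cN+(P+1)\cN .
\]

\begin{Lemma}\label{lem:free}
One has $\cN=\cN'\oplus\xi\cA_m$, and $\xi\cA_m$ is free of rank one. The symbol of an element of $\cN'$ lies in $\bar A_+\bar\cN+E\bar\cN+(P+1)\bar\cN$.
\end{Lemma}

\begin{proof}
Since $(x_qy_q)^bP_q^\epsilon\bar\xi=\pm y_q^bP_q^{b+\epsilon}\bar\xi$, these vectors form a basis over $\gr\cA_m$ of the part of $\bar\cN$ of degree zero in $x_p$. The vectors $E^bP^\epsilon\bar\xi$ are obtained from them by an invertible triangular transformation. Next, $\bar A_+$ is the sum of $x_pP_q$ and of terms that preserve the degree in $x_p$. So the vectors $\bar A_+^jE^bP^\epsilon\bar\xi$ form a homogeneous basis of $\bar\cN$ over $\gr\cA_m$. It follows that the vectors
\[
A_+^j(A_0+\nu-\half)^b(P+1)^\epsilon\xi
\]
form a basis of $\cN$ over $\cA_m$ that is compatible with the filtration. Because $A_0A_+=A_+(A_0+1)$ and $PA_+=-A_+P$, those with $(j,b,\epsilon)\ne(0,0,0)$ span $\cN'$. Both assertions follow.
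\end{proof}

An element $z\in\cZ$ preserves $\cN'$ and commutes with the right action of $\cA_m$. Writing $\equiv$ for congruence modulo $\cN'$, we can therefore define a homomorphism $\Phi:\cZ\to\cA_m$ by
\begin{equation}\label{eq:def}
z\,\xi\equiv\xi\,\Phi(z).
\end{equation}

Let us compute it on the generators. From \eqref{eq:xi} one gets $A_0^{(p)}\xi=(\mu_p+\half)\xi$ and $A_-^{(q)}P_q\xi=(A_0^{(q)}+\half+\mu_qP_q)\xi$. Put $\kappa'=B_0^M+\mu_p+\nu-\half+\mu_qP^M$, so that $\kappa'B_+^I=B_+^I\kappa$. For $t\in\cA_m$ we obtain the rules
\begin{equation}\label{eq:rules}
\begin{aligned}
A_+^{(q)}t\xi&=P_qt\xi\equiv-P^Mt\xi,& A_+^{(q)}P_qt\xi&=-t\xi,\\
A_-^{(q)}t\xi&\equiv-\kappa'P^Mt\xi,& A_-^{(q)}P_qt\xi&\equiv-\kappa't\xi .
\end{aligned}
\end{equation}
Let $I\subseteq M$ and $K=M\setminus I$. Clearly $\Phi(Q^I)=Q^I$. For $I\cup\{p\}$, use $A_+^I+a_+^p=A_+-A_+^K-a_+^q$:
\begin{align*}
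Q^{I\cup\{p\}}\xi&=\big(B_0^I+\mu_p-(A_+^I+a_+^p)A_-^I\big)P^I\xi\\
&\equiv\big(B_0^I+\mu_p+B_+^KB_-^I\big)P^I\xi+A_+^{(q)}P_qB_-^IP^I\xi .
\end{align*}
For $I\cup\{q\}$, expand directly:
\[
Q^{I\cup\{q\}}\xi=P_q(S^I+\half)P^I\xi+\mu_qP^I\xi+A_-^{(q)}B_+^IP^I\xi-A_+^{(q)}B_-^IP^I\xi .
\]
For $I\cup\{p,q\}$, which is the complement of $K$ in $[n]$:
\begin{align*}
Q^{I\cup\{p,q\}}\xi&=P\big(A_0-\half-B_0^K-(A_+-A_+^K)(A_-^I+a_-^p+a_-^q)\big)P^K\xi\\
&\equiv\big(\nu+B_0^K-B_+^KB_-^I\big)P^K\xi+A_-^{(q)}P_qB_+^KP^K\xi .
\end{align*}
Applying \eqref{eq:rules} to these three expressions gives \eqref{eq:Phi}. The case $I=M$ of the last one shows that $\Phi(Q)=\nu$.

\subsection{The kernel}

Let $\mathcal D\subset\cA_n$ be the subalgebra generated by $A_\pm$ and $P$, and put
\[
\cJ=\{u\in\cA_n:\ \mathcal D\,u\,\cN\subseteq\cN'\}.
\]
This is a right ideal of $\cA_n$, and it is stable under left multiplication by $\mathcal D$. If $z\in\cZ$ and $\Phi(z)=0$, then $\mathcal Dz\cN=z\cN\subseteq\cN'$. So $\cJ$ contains $\ker\Phi$, and in particular it contains $(Q-\nu)\cA_n$.

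\begin{Proposition}\label{prop:J}
One has $\cJ=(Q-\nu)\cA_n$.
\end{Proposition}

\begin{proof}
The space $\cJ$ is stable under commutators with $A_0$ and $A_\pm^2$, and these preserve the total degree. Let $\bar\cJ\subseteq\bar\cA$ be its graded space for the total degree. Then $\bar\cJ$ is spanned by symbols of eigenvectors of $\operatorname{ad}A_0$ in $\cJ$. It is also stable under $SL(2,\C)$, which acts simultaneously on all the pairs $(x_i,y_i)$ and fixes the $P_i$ and $\bar Q$.

\emph{Step 1.} We show that $\bar Q\bar u\,\bar\cN\subseteq\rho\bar\cN+E\bar\cN$ for $\bar u\in\bar\cJ$. We may assume that $\bar u$ is the symbol of an eigenvector $u\in\cJ$, and so work with the order filtration. Let $v\in\cN$. Apply Lemma~\ref{lem:free} to $uv$ and to $A_-uv$, which lie in $\cN'$, and multiply by $1-P$. This shows that
\[
(1-P)\bar u\bar v\quad\text{and}\quad \bar A_-(1+P)\bar u\bar v\quad\text{lie in}\quad\bar A_+\bar\cN+E\bar\cN .
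\]
Multiply the first by $\bar A_+\bar A_-$ and the second by $\bar A_+$, and add. Since $\bar A_+\bar A_-\bar A_+=2E\bar A_+-\rho\bar A_-$ and $\bar A_+^2=\rho$, we get $\bar A_+\bar A_-\bar u\bar v\in\rho\bar\cN+E\bar\cN$. The claim follows from \eqref{eq:delta}.

\emph{Step 2.} Write $\bar Q\bar u=\sum_IP^If_I$ with $f_I\in\Bbbk[x,y]$. We show that the $f_I$ vanish on
\[
\Sigma=\{(x,y)\in\C^{2n}:\ \rho=E=0,\ y_p=0,\ x_p\ne0,\ x_q=\mathrm i\}.
\]
Fix a point of $\Sigma$, with ideal $\mathfrak m\subset\Bbbk[x,y]$. The module $\bar\cA/\bar\cA\mathfrak m$ has the $\Bbbk$-basis $P^Ie$, where $e$ is the class of $1$. The vector
\[
e'=(1+P_p)(1+\mathrm iP_q)e
\]
satisfies $y_pe'=0$, $P_pe'=e'$ and $x_qe'=P_qe'$. It generates the module, because $x_pe'$ is a nonzero multiple of $(1-P_p)(1+\mathrm iP_q)e$ and $1+\mathrm iP_q$ is invertible. So $\bar\cA/\bar\cA\mathfrak m$ is a quotient of $\bar\cN$ on which $\rho$ and $E$ act by zero. By Step~1, $\bar Q\bar ue=0$. This means that all the $f_I$ vanish at the chosen point.

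\emph{Step 3.} Since $\bar\cJ$ is stable under $SL(2,\C)$, the $f_I$ vanish on $SL(2,\C)\Sigma$. We show that this set is dense in $\{\delta=0\}$.

Let $W=\{\rho=E=0\}$. The part of $W$ where $x\ne0$ is a vector bundle over the punctured quadric cone, which is irreducible for $n\ge3$. This part is dense in $W$: every $y$ is orthogonal to some isotropic $x\neq0$, and $(tx,y)\to(0,y)$ as $t\to0$. So $W$ is irreducible. A point of $W$ with $x_px_q\ne0$ is carried into $\Sigma$ by a shear $y\mapsto y-tx$ and a scaling $(x,y)\mapsto(cx,c^{-1}y)$. Such points exist, so they are dense in $W$. Finally, $\delta=0$ says that the Gram matrix of $x$ and $y$ is singular. Hence $\{\delta=0\}=SL(2,\C)W$, and the density follows.

This also shows that $\{\delta=0\}$ is irreducible. The polynomial $\delta$ is not a proper power, since as a quadratic form in $y$ it has rank $n-1\ge2$ when $\rho\neq0$. So $\delta$ is irreducible. Expanding the $f_I$ in a $\C$-basis of $\Bbbk$, we conclude that $\delta$ divides each of them.

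\emph{Step 4.} We now have $\bar Q\bar u\in\delta\bar\cA=\bar Q^2\bar\cA$, and so $\bar u\in\bar Q\bar\cA$. Thus for every nonzero $u\in\cJ$ there is $v\in\cA_n$ such that $u-(Q-\nu)v$ has smaller total degree. This difference is again in $\cJ$, and induction completes the proof.
\end{proof}

If $z\in\ker\Phi$, Proposition~\ref{prop:J} gives $z=(Q-\nu)v$ with $v\in\cA_n$. The element $Q-\nu$ commutes with $\mathcal D$ and is not a zero divisor, so $v\in\cZ$. Hence $\ker\Phi=(Q-\nu)\cZ$. Together with Theorem~\ref{thm:cent}, this proves Theorem~\ref{thm:main}. \qed

\subsection{The number of factors}

\begin{Corollary}\label{cor:gk}
Let $\Bbbk=\C$. For all values of the parameters, $\cB_n(\nu)$ has Gelfand--Kirillov dimension $2m$. It therefore cannot be embedded in a tensor product of fewer than $m$ algebras $\cU_\mu$, $\mu\in\C$.
\end{Corollary}

\begin{proof}
A product of $r$ algebras $\cU_\mu$ has dimension $2r$. By Theorem~\ref{thm:main}, the dimension of $\cB_n(\nu)$ is at most $2m$. It suffices to show that the ordered monomials in the $2m$ elements $\Gamma_{\{i,p\}}^2$, $\Gamma_{\{i,q\}}^2$, $i\in M$, are linearly independent in $\cB_n(\nu)$.

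The symbol of $(Q^{\{i,j\}})^2$ is $-w_{ij}^2$, where $w_{ij}=x_iy_j-x_jy_i$. The functions $w_{ip},w_{iq}$, $i\in M$, are algebraically independent on $\{\delta=0\}$. Indeed, at the point
\[
(x_p,y_p)=(1,0),\qquad(x_q,y_q)=(0,s),\qquad(x_i,y_i)=(d_i/s,-c_i),
\]
they take the values $c_i,d_i$, and
\[
-\delta=s^2+\sum_i(c_i^2+d_i^2)+s^{-2}\sum_{i<j}(c_id_j-c_jd_i)^2 .
\]
This has a root $s\ne0$ whenever $\sum_i(c_i^2+d_i^2)\ne0$.

So the symbol of a nontrivial combination of the ordered monomials is a central polynomial $f$ that does not vanish identically on $\{\delta=0\}$. If the combination were in $(Q-\nu)\cA_n$, we would have $f=\bar Q\bar v$. Then $f^2=\bar Qf\bar v=\delta\bar v^2$, which is a contradiction.
\end{proof}

\section{Holomorphic realization and little $-1$ Jacobi polynomials}

In this section, we take $\Bbbk=\C$ and turn the embedding into a model in $m$ variables. The letters $x_i$ now denote coordinates. The $i$th factor acts on $\C[x_i]$ by
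\begin{equation}\label{eq:holo}
A_+^{(i)}=x_i,\qquad A_-^{(i)}=\partial_{x_i}+\frac{\mu_i}{x_i}(1-R_i),\qquad P_i=R_i,
\end{equation}
where $R_i$ changes the sign of $x_i$. The resulting action of $\cA_m$ on $\C[x_1,\dots,x_m]$ is faithful \cite{EG}. So \eqref{eq:Phi} is a faithful realization of $\cB_n(\nu)$ by first order differential-difference operators.

\subsection{Truncation and the Racah problem}

Let $N\ge0$ be an integer and impose
\begin{equation}\label{eq:trunc}
\mu_q=(-1)^N\Big(N+\mu_1+\dots+\mu_m+\mu_p+\nu+\frac{m+1}2\Big).
\end{equation}
For $m=1$ this is the truncation condition of \cite{BGVZ}. Put $\eta=(-1)^{N+1}$. Let $\cA_n$ act on $V=\C[x_1,\dots,x_n]$ by \eqref{eq:holo}, except that in the last factor $P_q=\eta R_q$ and the Dunkl operator has the parameter $\eta\mu_q$. Let $V_N$ be the space of homogeneous polynomials of degree $N$.

When all the Dunkl parameters are positive, $V$ is a tensor product of $n$ unitary lowest weight modules. The quotient $V_N/A_+V_{N-1}$ is then the multiplicity space on which the Racah problem is posed.

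\begin{Proposition}\label{prop:racah}
Under \eqref{eq:trunc}, the polynomials in $x_1,\dots,x_m$ of degree at most $N$ form a module for the operators \eqref{eq:Phi}. This module is isomorphic to $V_N/A_+V_{N-1}$, on which $\Gamma_I$ acts as $Q^I$.
\end{Proposition}

\begin{proof}
The action of $\cA_n$ extends to $\widetilde V=V[x_q^{-1}]$ and to formal sums of its homogeneous components. On $\widetilde V_N$ one has $P=-1$ and, by \eqref{eq:trunc}, $A_0=\half-\nu$. Let $w=\sum_{l\in\mathbb Z}c_lx_q^l$, where $c_0=1$ and $c_{l-1}=\eta(-1)^lc_l$. For $f\in\C[x_1,\dots,x_m]$, the vector $fw$ satisfies \eqref{eq:xi}. Let $\iota(f)$ be its component of degree $N$. Then \eqref{eq:def} gives
\[
z\,\iota(f)-\iota(\Phi(z)f)\in A_+\widetilde V_{N-1}\qquad(z\in\cZ).
\]
The map $\iota$ is a bijection onto the elements of $\widetilde V_N$ that are free of $x_p$. These form a complement to $A_+\widetilde V_{N-1}$, because $A_+$ is $x_pP_q$ plus terms that preserve the degree in $x_p$. The same holds with $V$ in place of $\widetilde V$. Since $\iota(f)\in V_N$ exactly when $\deg f\le N$, the result follows.
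\end{proof}

For $n=3$, this is the correspondence asked for in \cite{BGVZ}.

\subsection{Orthogonality}

Assume that $\mu_1,\dots,\mu_m\ge0$ and $\mu_p>\half$. The operators $L_j=\Phi(\Gamma_{[j]\cup\{p\}})$, $j\in M$, commute and do not raise the degree. For a monomial $x^{\mathbf k}$, put $s_j=k_1+\dots+k_j$. By \eqref{eq:Phi},
\[
L_jx^{\mathbf k}=(-1)^{s_j}\big(s_j+\mu_1+\dots+\mu_j+\mu_p+j/2\big)x^{\mathbf k}+\text{monomials with smaller }s_1+\dots+s_m .
\]
The joint eigenvalues are distinct. So there is a basis of joint eigenfunctions $\psi_{\mathbf k}=x^{\mathbf k}+\cdots$, with $\psi_{\mathbf k}$ of degree $s_m$. For $m=1$ these are the little $-1$ Jacobi polynomials \cite{VZ,BGVZ}.

On real polynomials, define
\[
\langle f,g\rangle=\int_{|x|<1}\phi\; f\;\big[(1+B_+^M)g\big]\prod_{i\in M}|x_i|^{2\mu_i}\,dx,\qquad\phi=(1-|x|^2)^{\mu_p-1/2}.
\]
This form is symmetric and positive definite, since $B_+^M$ is symmetric and $(B_+^M)^2=|x|^2<1$.

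\begin{Proposition}
The polynomials $\psi_{\mathbf k}$ are orthogonal for this scalar product.
\end{Proposition}

\begin{proof}
It is enough to show that each $L_j$ is symmetric. Put $I=[j]$, $u=B_+^I$, $v=B_+^{M\setminus I}$, $d=B_-^I$ and $h=B_0^I$. For the measure $\prod|x_i|^{2\mu_i}dx$, the operators $u,v,P^I$ are symmetric and $d,h$ are skew. There are no boundary terms, because $\phi$ vanishes on the sphere. The symmetry of $L_j$ thus amounts to
\[
\phi\,(1+u+v)\big(h+\mu_p+(v-1)d\big)=\big(\mu_p-h-(v+1)d\big)\,\phi\,(1-u+v).
\]
One has $[d,|x|^2]=2u$, $[h,|x|^2]=2u^2$ and $(1+u+v)u(1-u+v)=(1-|x|^2)u$. So moving $\phi$ to the left on the right-hand side produces the extra term $(2\mu_p-1)\phi u$. The identity that remains follows from $\{d,u\}=2h$, $[h,u]=u$ and $\{v,u\}=\{v,d\}=[v,h]=0$.
\end{proof}

By Proposition~\ref{prop:racah}, the $\psi_{\mathbf k}$ of degree at most $N$ form a basis for the coupling scheme in which the factors $1,\dots,m,q$ are added one at a time to the factor $p$. If the polynomial $\chi$ represents a basis vector of any other scheme, its recoupling coefficients are the ratios of integrals $\langle\chi,\psi_{\mathbf k}\rangle/\langle\psi_{\mathbf k},\psi_{\mathbf k}\rangle$. For $m=1$, this is the form of the integral expression of the Bannai--Ito polynomials found in \cite{BGVZ}.

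\section{Conclusion}

We have presented the centralizer of $\osp$ in an $n$-fold tensor product by generators and relations, and we have embedded each of its central specializations in a product of $n-2$ factors. No parameter value is excluded, and the number of factors is optimal. In rank one, the construction recovers the operators of \cite{BGVZ}, determines all the relations between them, and derives them from the Racah problem.

Two questions are left open. The image of $\Phi$ is described here only through its generators, and an intrinsic characterization inside $\cA_m$ would be welcome. It would also be interesting to carry out the same reduction for the higher rank Askey--Wilson and $q$-Bannai--Ito algebras.

\end{document}
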